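\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[mathscr]{eucal}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Proj}{Proj}

\def\m{{\mathfrak m}}
\def\h{{\mathrm H}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\AAA{{\mathscr A}}
\def\EEE{{\mathscr E}}
\def\GGG{{\mathscr G}}
\def\KKK{{\mathscr K}}
\def\OOO{{\mathscr O}}

\theoremstyle{plain}
\newtheorem{ther}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[ther]{Lemma}
\newtheorem{prop}[ther]{Proposition}
\newtheorem{cor}[ther]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[ther]{Definition}

\begin{document}
\title{On the Castelnuovo-Mumford regularity of singular scrolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Eisenbud-Goto conjecture fails for finite birational
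projections of smooth rational normal scrolls. The largest regularity of
such a variety of dimension $n$ and large degree $d$ is
$d^{2^{\Theta(n)}}$. We also construct rational ruled surfaces in
$\PP_\KK^4$ that violate the conjecture in every degree $d\geq 12$, with
regularity growing at least like $d^{3/2}$. Finally, we bound the
regularity of a projected scroll in terms of the dimension of its singular
locus.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $X\subset\PP_\KK^r$ be a nondegenerate variety of dimension $n$ and
degree $d$ over an algebraically closed field $\KK$. The regularity
$\reg(M)$ of a finitely generated graded module $M$ is the least $\rho$
such that, for every $i$, the minimal $i$-th syzygies of $M$ have degree
at most $\rho+i$. We write $\reg(X)$ for the regularity of the homogeneous
ideal $I_X$. It bounds the degrees of the minimal generators of $I_X$.

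Eisenbud and Goto \cite{EG} conjectured that
\begin{equation}\label{EG}
\reg(X)\leq d-\codim(X)+1.
\end{equation}
This holds for curves \cite{GLP} and for smooth complex surfaces \cite{RL},
but McCullough and Peeva \cite{MP} showed that in general no polynomial in
$d$ bounds the regularity. Further counterexamples are due to Choe
\cite{JC} in each dimension $n\geq 3$ and to Han and Kwak \cite{HK} in
dimension two. For arbitrary varieties one has Hoa's bound \cite{LH},
\begin{equation}\label{Hoa}
\reg(X)\leq\left(\frac{d(d+1)}{2}\right)^{2^{n-1}}.
\end{equation}
The problem now is to find out which classes of varieties satisfy
(\ref{EG}), or at least something much better than (\ref{Hoa}).

We settle this for the varieties closest to those of minimal degree. By a
\emph{projected scroll} we mean the image of a smooth rational normal
scroll under a linear projection whose center misses the scroll and which
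is birational onto its image. Such a variety is swept out by a rational
one-parameter family of linear spaces, its normalization is smooth, and
its general curve sections are rational. Bertin \cite{MB} proved
(\ref{EG}) for smooth projected scrolls; see also \cite{KP} and \cite{NP}.
Brodmann, Lee, Park, and Schenzel \cite{BLPS} extended this to projections
that are isomorphisms away from a finite set. As far as we know, the case
of a positive-dimensional singular locus has remained open. We show that
in this case little more than (\ref{Hoa}) is true.

\begin{main}
There is an absolute constant $C$ with the following property. For every
$n\geq C$ and every $d\geq Cn^2$ there is a projected scroll $X$ over
$\KK$, of dimension $n$ and degree $d$, whose ideal has a minimal
generator of degree at least
\begin{equation}\label{lower}
d^{\,2^{n/C}}.
\end{equation}
\end{main}

Growth of this kind is known for unrestricted prime ideals. Chistov
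\cite{AC} found components of systems of equations of degree less than $D$
in $\PP_\KK^r$ whose ideals need generators of degree $D^{2^{\Omega(r)}}$,
and McCullough \cite{JM} found primes whose regularity is doubly
exponential in terms of their degree. The new point is that one linear
projection of a smooth variety of regularity 2 already produces it.

The proof shows that the kernel of any matrix of linear forms occurs
inside the ideal of a projected scroll, and that the degree of the scroll
need only be about twice the number of columns times the number of
variables. We then apply this to the ideals of Mayr and Meyer \cite{MM}.
The plan of planting a complicated module in the ideal of a simple scheme
is that of Ullery \cite{BU} and of \cite{MP}. Our means of doing it is
Kronecker's substitution, which turns a bilinear map into multiplication
of binary forms. A similar use of two auxiliary variables occurs in the
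three-generated ideals of \cite{CCMPV} and \cite{JM}.

In section 3 we show that (\ref{EG}) already fails for projected scrolls
of dimension two. For each $d\geq 12$ there is one in $\PP_\KK^4$ that
needs a generator of degree $2d-12$, and one that needs a generator of
degree at least $\frac12 d^{3/2}-2d$. For comparison, the surfaces in the
main family of \cite{HK} are expected to have regularity asymptotic to
$\frac32 d$. That paper also has a counterexample of degree 11, which is
smaller than our irreducible ones.

In section 4 we show that the double exponential comes from the singular
locus. If this locus has dimension $\sigma\geq 0$, then
$\reg(X)\leq d^{(n+2)2^\sigma}+2$, and an exponent exponential in $\sigma$
is necessary. We also show that (\ref{EG}) fails with $\sigma=1$ in every
dimension $n\geq 2$, so the finiteness hypothesis of \cite{BLPS} is best
possible. We do not determine the best exponent for any given $n\geq 2$.

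\section{Notation}

The following notation is fixed for the rest of the paper.
\begin{list}{$\bullet$}{}
\item The field $\KK$ is algebraically closed, with no restriction on its
characteristic. Varieties are reduced and irreducible.
\item $\PP^1=\Proj\KK[s,t]$, and $B_a$ is the space of forms of degree $a$
in $s$ and $t$.
\item For a vector bundle $\EEE$ on $\PP^1$, $\PP(\EEE)$ is the bundle of
one-dimensional quotients. If $\EEE$ is ample of rank $n$ and degree $d$,
its sections embed $\PP(\EEE)$ as a smooth rational normal scroll of
dimension $n$ and degree $d$. Any $r+1$ linearly independent sections
that generate $\EEE$ embed $\PP(\EEE)$ in $\PP^1\times\PP_\KK^r$ and give
a finite map $\pi\colon\PP(\EEE)\to\PP_\KK^r$. The projected scrolls are
the images of those $\pi$ that are birational onto their images.
\item If $T=\KK[x_0,\dots,x_k]$ and $S=T[y_0,\dots,y_c]$, we bigrade $S$
by the degrees in the $x$'s and in the $y$'s. For a bihomogeneous ideal
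$I$ we write $I_{*,j}$ for the $T$-module of elements of $I$ of degree $j$
in the $y$'s. Unless otherwise stated, degree means total degree.
\end{list}

\section{Proof of the Main Theorem}

The proof has three steps. We first describe a family of projected scrolls
with bihomogeneous ideals. We then show that $I_{*,1}$ can be the kernel
of any matrix of linear forms. Finally we rewrite the syzygies of a list
of binomials as such a kernel. The binomials come from the following
theorem of Mayr and Meyer and of Bayer and Stillman. As usual, a
homogeneous syzygy $\sum g_iq_i=0$ has degree $\deg(g_i)+\deg(q_i)$.

\begin{ther}\label{T:MM}
There is an absolute constant $\kappa\geq 1$ such that, for all integers
$m\geq 1$ and $D\geq 2$, there is a list of at most $\kappa m$ forms in at
most $\kappa m$ variables over $\KK$ with the following properties. Each
form is a difference of two monomials of degree at most $\kappa D$, and
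the module of syzygies of the list has a minimal generator of degree at
least $D^{2^m}$.
\end{ther}
\begin{proof}
These are the homogenized ideals of \cite{MM}, as treated in \cite{BS}.
\end{proof}

All our minimal generators are detected by the next lemma.

\begin{lem}\label{T:strand}
Let $I\subset S$ be a bihomogeneous ideal with $I_{*,i}=0$ for $i<j$. Then
every minimal generator of the $T$-module $I_{*,j}$ is a minimal generator
of $I$.
\end{lem}
\begin{proof}
If $\m$ is the homogeneous maximal ideal of $S$, then
\[
(\m I)_{*,j}=\sum_i x_iI_{*,j}+\sum_i y_iI_{*,j-1}=\sum_i x_iI_{*,j}.
\qedhere
\]
\end{proof}

We now define the scrolls.

\begin{defn}\label{D:data}
Let $k,a,b\geq 1$. Let $f_0,\dots,f_k\in B_a$ be linearly independent
forms with no common zero. Let $u_0,\dots,u_c\in B_b$ be linearly
independent forms with no common zero such that
$u\colon\PP^1\to\PP_\KK^c$ is birational onto its image. Put
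$$f=x_0f_0+\dots+x_kf_k\in T[s,t].$$
We let $X(f,u)\subset\PP_\KK^{k+c+1}=\Proj(S)$ be the union, over
$P\in\PP^1$, of the linear spaces
$$L_P=\{(x:\lambda u(P))\mid \lambda\in\KK,\ f(x;P)=0\}.$$
\end{defn}

\begin{prop}\label{T:scroll}
The variety $X=X(f,u)$ is a projected scroll of dimension $k+1$ and degree
$a+b$. Its ideal is bihomogeneous, and a bihomogeneous form $F(x,y)$ lies
in $I_X$ if and only if $f$ divides $F(x,u(s,t))$ in $T[s,t]$.
\end{prop}
\begin{proof}
Since the $f_i$ have no common zero, the exact sequence
$$0\to\OOO_{\PP^1}(-a)\xrightarrow{(f_0,\dots,f_k)}\OOO_{\PP^1}^{k+1}
\to\GGG\to 0$$
defines a globally generated vector bundle $\GGG$ of rank $k$ and degree
$a$. A map $\GGG\to\OOO_{\PP^1}$ is a constant linear relation among the
$f_i$. Hence $\GGG$ has no trivial summand, and so it is ample.

Let $\EEE=\GGG\oplus\OOO_{\PP^1}(b)$. This bundle is ample of rank $k+1$
and degree $a+b$. The $k+1$ given sections of $\GGG$, together with the
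$u_j$, are linearly independent and generate $\EEE$. The resulting map
$\pi$ carries the fiber over $P$ isomorphically onto $L_P$, so its image
is $X$. On a dense open subset of $X$ we have $y\neq 0$, and
$P=u^{-1}(y)$ is a regular function of $y$. Thus $\pi$ is birational onto
$X$.

Each $L_P$ is stable under scaling the $y$'s, so $I_X$ is bihomogeneous.
The polynomial $f$ is irreducible, as it is linear in the $x$'s with
coprime coefficients. A bihomogeneous $F$ vanishes on $X$ exactly when
$F(x,u(s,t))$ vanishes at all zeros of $f$ with $x\neq 0$ and
$(s,t)\neq 0$. These zeros are dense in the affine hypersurface $f=0$, so
this happens exactly when $f$ divides $F(x,u(s,t))$.
\end{proof}

The next proposition is the central step. We grade the kernel of a matrix
of linear forms by the degree of the entries of its elements.

\begin{prop}\label{T:universal}
Let $\Phi$ be a matrix of linear forms in $x_1,\dots,x_v$ with $\mu\geq 2$
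columns, and let $a\geq\mu(v+1)$. Then there is a projected scroll $X$ of
dimension $v+2$ and degree $2a+\mu-1$ whose ideal $I$ is bihomogeneous and
satisfies
$$I_{*,0}=0,\qquad
I_{*,1}\cong\bigl(\ker(\Phi)\otimes_\KK\KK[x_0,x_{v+1}]\bigr)(-2).$$
In particular, if $\ker(\Phi)$ has a minimal generator of degree $\delta$,
then $I$ has one of degree $\delta+2$.
\end{prop}
\begin{proof}
Let $e$ be the number of rows. Write $\Phi=\sum_{i=1}^vx_i\Phi_i$ with
constant matrices $\Phi_i$, and number the columns $0,\dots,\mu-1$. We set
$s=1$ when writing binary forms. Take $k=v+1$, $b=a+\mu-1$, and
$$f=x_0+x_1t^\mu+x_2t^{2\mu}+\dots+x_vt^{v\mu}+x_{v+1}t^a.$$
The coefficients of the $x_i$ are distinct monomials, among them $1$ and
$t^a$. Thus they are linearly independent and have no common zero on
$\PP^1$.

Define a linear map $\gamma\colon B_b\to\KK^e$ by
$$\gamma(t^{i\mu+l})=\text{the $l$-th column of }\Phi_i
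\qquad(1\leq i\leq v,\ 0\leq l<\mu),$$
and by $\gamma(t^j)=0$ for $j<\mu$ and for $j\geq\mu(v+1)$. Let
$u_0,\dots,u_c$ be a basis of $U=\ker(\gamma)$. Since $U$ contains $1$,
$t$, and $t^b$, these forms satisfy the conditions of Definition
\ref{D:data}. By Proposition \ref{T:scroll}, $X=X(f,u)$ is a projected
scroll of the stated dimension and degree.

No nonzero element of $T$ is divisible by $f$, so $I_{*,0}=0$. The
substitution $y_j\mapsto u_j$ identifies $I_{*,1}$ with the set of
elements of $T\otimes U$ that are divisible by $f$. An element of
$T\otimes B_b$ that is divisible by $f$ can be written uniquely as $fg$
with
$$g=g_0+g_1t+\dots+g_{\mu-1}t^{\mu-1},\qquad g_l\in T.$$
The $T$-linear extension of $\gamma$ kills $x_0g$ and $x_{v+1}t^ag$.
Therefore
$$\gamma(fg)=\sum_{i=1}^v\sum_{l=0}^{\mu-1}x_ig_l\,\gamma(t^{i\mu+l})
=\Phi\cdot(g_0,\dots,g_{\mu-1})^{\mathsf T}.$$
Hence $fg\in T\otimes U$ if and only if $(g_0,\dots,g_{\mu-1})$ is in the
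kernel of $\Phi$ over $T$. If the $g_l$ have degree $\delta$, the
corresponding element of $I$ has bidegree $(\delta+1,1)$. This gives the
isomorphism, and the last assertion follows from Lemma \ref{T:strand}.
\end{proof}

To apply this to Theorem \ref{T:MM} we use the standard device of adding
one unknown for each partial product of a monomial.

\begin{lem}\label{T:linearize}
Let $q_1,\dots,q_p\in\KK[x_1,\dots,x_w]$ be forms, where $q_i$ is a
difference of two monomials of degree $\delta_i\geq 1$. Then there is a
matrix of linear forms in $x_1,\dots,x_w$ and one further variable $z$,
with $p+2\sum\delta_i$ columns, whose kernel is isomorphic as a graded
module to the module of syzygies of $q_1,\dots,q_p$ over
$\KK[x_1,\dots,x_w,z]$.
\end{lem}
\begin{proof}
Write
$$q_i=\xi^+_{i,1}\cdots\xi^+_{i,\delta_i}
-\xi^-_{i,1}\cdots\xi^-_{i,\delta_i},$$
where each $\xi^\pm_{i,l}$ is one of the $x$'s. Take unknowns $h_i$ and
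$h^\pm_{i,l}$ for $1\leq i\leq p$ and $1\leq l\leq\delta_i$, and put
$h^\pm_{i,0}=h_i$. The required matrix is that of the system
\begin{align}
z\,h^\pm_{i,l}-\xi^\pm_{i,l}\,h^\pm_{i,l-1}&=0
\qquad(1\leq i\leq p,\ 1\leq l\leq\delta_i),\label{chain}\\
z\sum_{i=1}^p\bigl(h^+_{i,\delta_i}-h^-_{i,\delta_i}\bigr)&=0.\label{last}
\end{align}
The equations (\ref{chain}) give
$z^{\delta_i}h^+_{i,\delta_i}=\xi^+_{i,1}\cdots\xi^+_{i,\delta_i}h_i$, so
$z^{\delta_i}$ divides $h_i$. Their solutions are therefore exactly
$$h_i=z^{\delta_i}g_i,\qquad
h^\pm_{i,l}=z^{\delta_i-l}\xi^\pm_{i,1}\cdots\xi^\pm_{i,l}\,g_i,$$
for arbitrary polynomials $g_i$. Equation (\ref{last}) then says that
$\sum g_iq_i=0$. The entries displayed above have degree
$\delta_i+\deg(g_i)$, so the correspondence preserves degrees.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assume that $n\geq\kappa+3$ and $d\geq16\kappa n^2$, and put
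$$m=\left\lfloor\frac{n-3}{\kappa}\right\rfloor\geq 1,\qquad
D=\left\lfloor\frac{d}{8\kappa n^2}\right\rfloor\geq 2.$$
Apply Lemma \ref{T:linearize} to the forms of Theorem \ref{T:MM}. We get a
matrix $\Phi$ of linear forms whose kernel has a minimal generator of
degree at least $D^{2^m}$. It involves at most $\kappa m+1\leq n-2$
variables, and it has at least 3 and at most
$\kappa m(1+2\kappa D)\leq3\kappa nD$ columns.

Such a generator survives if we adjoin unused variables or a zero column.
So we may assume that there are exactly $v=n-2$ variables, and that the
number $\mu$ of columns satisfies
$$\mu\leq4\kappa nD,\qquad \mu\equiv d+1\pmod 2.$$
Let $a=(d+1-\mu)/2$. Since $d\geq8\kappa n^2D\geq2n\mu$, we have
$a\geq\mu(n-1)=\mu(v+1)$. Proposition \ref{T:universal} now gives a
projected scroll of dimension $n$ and degree $d$ whose ideal has a minimal
generator of degree at least $D^{2^m}$.

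Since $D\geq 2$,
$$d<8\kappa n^2(D+1)\leq D^{\,2+\log_2(8\kappa n^2)}.$$
Therefore $D^{2^m}\geq d^{\,\eta}$, where
$\eta=2^m/(2+\log_2(8\kappa n^2))$. We have $\eta\geq2^{n/(2\kappa)}$ as
soon as $n$ exceeds a constant depending only on $\kappa$. Any $C$ that is
larger than this constant and than $16\kappa$ gives (\ref{lower}).
\end{proof}

Letting the dimension grow with the degree, we find that not even an
exponential function of the degree bounds the regularity of projected
scrolls.

\begin{cor}
Let $\rho(d)$ be the largest regularity of a projected scroll of degree
$d$. Then for all large $d$,
$$C^{-2}\sqrt d\leq\log_2\log_2\rho(d)\leq2d.$$
\end{cor}
\begin{proof}
For the first inequality take $n=\lfloor\sqrt{d/C}\rfloor$ in the Main
Theorem. The second follows from (\ref{Hoa}), since the rank of an ample
bundle on $\PP^1$ is at most its degree.
\end{proof}

\section{Scrolls of Large Regularity: Examples in Dimension Two}

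The scrolls $X(f,u)$ with $k=1$ and $c=2$ are ruled surfaces in
$\PP_\KK^4$, and for them (\ref{EG}) reads $\reg(X)\leq d-1$. Each point
of the line $y=0$ lies on $a$ rulings, counted with multiplicity, and
these rulings determine $a$ points of the plane $x=0$. We will choose $a$
so that the points always lie on exactly one plane curve of degree $j$.
The equation of this moving curve will be our generator.

In this section $T=\KK[x_0,x_1]$ and $S=T[y_0,y_1,y_2]$. We fix $j\geq2$,
write $W_j$ for the space of forms of degree $j$ in the $y$'s, and put
$$a=\dim_\KK(W_j)-1=\frac{j(j+3)}{2}.$$
We need two lemmas.

\begin{lem}\label{T:rankone}
Let $I\subset S$ be a bihomogeneous ideal such that $I_{*,j}$ is a free
$T$-module of rank one. Then $I_{*,i}=0$ for $i<j$, and the generator of
$I_{*,j}$ is a minimal generator of $I$.
\end{lem}
\begin{proof}
If $0\neq F\in I_{*,i}$ with $i<j$, then $y_0^{j-i}F$ and $y_1^{j-i}F$ are
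$T$-linearly independent elements of $I_{*,j}$, which is impossible. Now
apply Lemma \ref{T:strand}.
\end{proof}

\begin{lem}\label{T:points}
For $1\leq i\leq a$, let $Z_i\subset(\KK^3)^i$ be the closed set of
$i$-tuples at which the evaluation map $W_j\to\KK^i$ is not surjective.
Then $Z_i$ has codimension at least $2$.
\end{lem}
\begin{proof}
We use induction on $i$, starting from $Z_1=\{0\}$. For a tuple
$\tau\in(\KK^3)^{i-1}\setminus Z_{i-1}$, let $Y_\tau\subset\KK^3$ be the
common zero set of the forms in $W_j$ that vanish on $\tau$. Then
$$Z_i=(Z_{i-1}\times\KK^3)\cup
\{(\tau,Q)\mid\tau\notin Z_{i-1},\ Q\in Y_\tau\}.$$
Since $i-1<\dim_\KK(W_j)$, every $Y_\tau$ has codimension at least 1. So
it is enough to show that a general $Y_\tau$ has codimension at least 2.
The $Y_\tau$ are cones, so by semicontinuity one such $\tau$ suffices.

Take two curves of degree $j$ that meet transversally in $j^2$ points.
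Their equations span the forms of degree $j$ vanishing at these points, so
the points impose $a-1\geq i-1$ conditions on $W_j$. Let $\tau$ represent
$i-1$ of them that impose independent conditions. Then $Y_\tau$ lies in
the cone over the $j^2$ points.
\end{proof}

\begin{ther}\label{T:surfaces}
For every $b\geq a-1$ there is a two-dimensional projected scroll
$X\subset\PP_\KK^4$ of degree $a+b$ whose ideal has a minimal generator of
degree
$$j(b+1)-a+1.$$
\end{ther}
\begin{proof}
The forms in $B_a$ with a root of multiplicity at least 3, or with two
multiple roots, form a closed set of codimension 2. So if
$f_0,f_1\in B_a$ are general, their pencil has no base point, all but
finitely many of its members are reduced, and each remaining member has
one double point and is otherwise reduced. Fix such an $f=x_0f_0+x_1f_1$.
For $\xi\in L=\Proj(T)$, let $\Gamma_\xi\subset\PP^1$ be the corresponding
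divisor.

Define a vector bundle $\AAA$ on $L$ by
\begin{equation}\label{A}
0\to B_{jb-a}\otimes\OOO_L(-1)\xrightarrow{\ f\ }B_{jb}\otimes\OOO_L
\to\AAA\to0.
\end{equation}
It has rank $a$ and degree $jb-a+1$, and its fiber at $\xi$ is
$\h^0(\OOO_{\Gamma_\xi}(jb))$. For $u\in B_b^3$, substitution of $u$ for
$y$ gives a map
$$\alpha_u\colon W_j\otimes\OOO_L\to\AAA.$$

We claim that $\alpha_u$ is surjective for general $u$. Let
$Z\subset L\times B_b^3$ be the closed set of pairs $(\xi,u)$ such that
$\alpha_u$ is not surjective at $\xi$. Whether $(\xi,u)\in Z$ depends only
on the restriction of $u$ to $\Gamma_\xi$. Since $b\geq a-1$, the
restriction map $B_b^3\to\h^0(\OOO_{\Gamma_\xi}(b))^3$ is surjective. We
trivialize $\OOO_{\Gamma_\xi}(b)$ and consider two cases.

\textbf{Case a:} $\Gamma_\xi$ is reduced.

The restriction of $u$ is an arbitrary element of $(\KK^3)^a$. By Lemma
\ref{T:points}, the fiber $Z_\xi$ has codimension at least 2 in $B_b^3$.

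\textbf{Case b:} $\Gamma_\xi$ has a double point.

The restriction of $u$ consists of an arbitrary element of
$(\KK[\epsilon]/\epsilon^2)^3$ and $a-2$ arbitrary points of $\KK^3$. The
element $(1,\epsilon,0)$ imposes two independent conditions on $W_j$. Each
further general point imposes a new condition as long as a nonzero form
remains. Hence $Z_\xi$ has codimension at least 1.

Case b occurs for only finitely many $\xi$, so $\dim(Z)<\dim(B_b^3)$. This
proves the claim.

A general $u$ also satisfies the conditions of Definition \ref{D:data}, as
it defines a general projection of the rational normal curve of degree $b$
to the plane. Let $X=X(f,u)$ and $I=I_X$. Since $\alpha_u$ is surjective
and $\dim_\KK(W_j)=a+1$,
$$\ker(\alpha_u)\cong\OOO_L(-(jb-a+1)).$$
For $i\geq 0$, the sequence (\ref{A}) shows that
$\h^0(\AAA(i))=(T_i\otimes B_{jb})/f(T_{i-1}\otimes B_{jb-a})$. By
Proposition \ref{T:scroll}, it follows that
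$$I_{*,j}=\bigoplus_{i\geq0}\h^0(\ker(\alpha_u)(i)).$$
Thus $I_{*,j}$ is free on one element of bidegree $(jb-a+1,j)$, and Lemma
\ref{T:rankone} applies.
\end{proof}

\begin{cor}\label{T:twelve}
For every $d\geq12$ there is a two-dimensional projected scroll of degree
$d$ in $\PP_\KK^4$ with $\reg(X)\geq2d-12>d-1$. There is also one with
$\reg(X)\geq\frac12d^{3/2}-2d$.
\end{cor}
\begin{proof}
For the first take $j=2$, $a=5$, and $b=d-5$. For the second let $j$ be
the largest integer with $j(j+3)\leq d$, and take $b=d-a$. Then
$a\leq d/2\leq b$ and $j>\sqrt d-3$, so
\[
j(b+1)-a+1\geq\frac{(j-1)d}{2}\geq\frac12d^{3/2}-2d.\qedhere
\]
\end{proof}

Eisenbud and Goto stated their conjecture for reduced schemes that are
connected in codimension one. In that setting the same idea gives a
counterexample of degree 8 whose components are planes and smooth
quadrics.

\begin{proof}[Construction]
Choose general triples $p_1,p_2,p_3$ of linear forms in $T$ and general
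triples $p_4,p_5$ of constants. Let $X_i\subset\PP_\KK^4$ be the closure
of the set of points $(x:\lambda p_i(x))$. Then $X_1,X_2,X_3$ are smooth
quadric surfaces and $X_4,X_5$ are planes. All five contain the line
$y=0$, so their union $X$ is connected in codimension one.

A bihomogeneous form $F$ vanishes on $X_i$ if and only if $F(x,p_i(x))=0$.
Hence $(I_X)_{*,2}$ is the module of twisted global sections of the kernel
of the evaluation map
$$W_2\otimes\OOO_L\to\OOO_L(2)^3\oplus\OOO_L^2.$$
At any one point of $L$ the values of the $p_i$ can be prescribed
arbitrarily. As in case a above, it follows from Lemma \ref{T:points} that
this map is surjective for general $p_i$. Its kernel is then $\OOO_L(-6)$.
By Lemma \ref{T:rankone}, $X$ is nondegenerate and $I_X$ has a minimal
generator of degree 8, while $\deg(X)-\codim(X)+1=7$.
\end{proof}

\section{Scrolls of Large Regularity: The Singular Locus}

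For a projected scroll $X$, the map $\pi\colon\PP(\EEE)\to X$ is the
normalization and its source is smooth. Thus $\Sing(X)$ is the support of
$\pi_*\OOO_{\PP(\EEE)}/\OOO_X$. By Nakayama's lemma it is also the set of
points whose fiber has length at least 2. For $X(f,u)$ the fibers over the
linear space $y=0$ have length $a$, so the scrolls constructed so far are
singular in codimension one. The next proposition shows that this feature
can be removed.

\begin{prop}\label{T:extend}
Let $X$ be a projected scroll of dimension $n$ and degree $d$, and let
$p\geq1$. Then there is a projected scroll $X'$ of dimension $n+p$, degree
$d+p$, and codimension $\codim(X)+p$, having $X$ as a linear section, such
that $\Sing(X')=\Sing(X)$ and every minimal generator of $I_X$ is a
minimal generator of $I_{X'}$.
\end{prop}
\begin{proof}
Let $X$ be given by $\EEE$ and $V\subset\h^0(\EEE)$. Let $\pi'$ be the map
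given by
$$\EEE'=\EEE\oplus\OOO_{\PP^1}(1)^p,\qquad V'=V\oplus B_1^p,$$
and let $X'$ be its image. Call the $2p$ new coordinates $w$. On the fiber
over $(s:t)$ they take the values
$(\lambda_1s,\lambda_1t,\dots,\lambda_ps,\lambda_pt)$. Where $w\neq0$ we
therefore recover $(s:t)$ as a regular function, and $\pi'$ is an
isomorphism over this part of $X'$. Hence $X'$ is a projected scroll with
the stated dimension, degree, and codimension.

The scheme-theoretic preimage of the linear space $w=0$ is $\PP(\EEE)$.
Thus $\pi'$ and $\pi$ have the same fibers over that space, and
$\Sing(X')=\Sing(X)$.

The ideal $I_{X'}$ is homogeneous for the degree in the $w$'s. Forgetting
the $w$'s maps the affine cone over $X'$ onto the affine cone over $X$, so
the part of $I_{X'}$ of degree 0 in the $w$'s is $I_X$. The last assertion
is now Lemma \ref{T:strand} with $j=0$.
\end{proof}

Applying this to Corollary \ref{T:twelve}, and to the scrolls of dimension
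$\sigma+1$ from the Main Theorem, gives the following two corollaries.

\begin{cor}
For every $n\geq2$ the ratio $\reg(X)/\deg(X)$ is unbounded on
$n$-dimensional projected scrolls whose singular locus has dimension one.
\end{cor}

\begin{cor}\label{T:sigma}
Let $n>\sigma\geq C$ and $d\geq Cn^2+n$. Then there is a projected scroll
of dimension $n$ and degree $d$ with $\dim(\Sing(X))=\sigma$ and
$\reg(X)\geq(d-n)^{2^{\sigma/C}}$.
\end{cor}

We end with an upper bound that has the same kind of dependence on
$\sigma$. From now on $S$ is the coordinate ring of $\PP_\KK^r$, with
homogeneous maximal ideal $\m$. We call a nonzero finitely generated
graded $S$-module $M$ \emph{linearly presented} if it is generated in
degree 0 with relations in degree 1. For such a module we put
$$q(M)=\reg(M)+1+\length(\h^0_\m(M)).$$
The first of the next two lemmas is well known. The second is a form of
the recursion of Caviglia and Sbarra \cite{CS}, which was extended to
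modules by Chardin, Fall, and Nagel \cite{CFN}.

\begin{lem}\label{T:finite}
A linearly presented module of finite length with $e$ generators vanishes
in degrees $\geq e$.
\end{lem}
\begin{proof}
The presentation gives a surjection $\OOO(-1)^p\to\OOO^e$ on $\PP_\KK^r$.
The Buchsbaum-Rim complex resolves its kernel $\KKK$, with $i$-th term a
sum of copies of $\OOO(-e-1-i)$. Thus $\KKK$ is $(e+1)$-regular, and so
$\h^1(\KKK(e))=0$. This says that the presentation is surjective in degree
$e$.
\end{proof}

\begin{lem}\label{T:recursion}
Let $M$ be linearly presented, and let $\ell$ be a nonzero linear form
such that $(0:_M\ell)$ has finite length. Then
$$\reg(M)+1\leq q(M/\ell M)\qquad\text{and}\qquad
q(M)\leq q(M/\ell M)^2.$$
\end{lem}
\begin{proof}
Put $K=(0:_M\ell)$, $H=\h^0_\m(M)$, $\overline M=M/\ell M$, and
$\rho=\reg(\overline M)\geq0$. Since $\ell$ is a nonzerodivisor on $M/H$,
the module $H/\ell H$ embeds in $\h^0_\m(\overline M)$. Therefore
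\begin{equation}\label{K}
\length(K)=\length(H/\ell H)\leq\length(\h^0_\m(\overline M)).
\end{equation}

Write $M=F/P$, with $F$ free on generators of degree 0 and $P$ generated
in degree 1. Tensoring with $S/\ell S$ gives the exact sequence
$$0\to K(-1)\to P/\ell P\to F/\ell F\to\overline M\to0.$$
Thus $K(-1)$ is a quotient of the kernel of a linear presentation matrix
of $\overline M$ over $S/\ell S$. That kernel is generated in degrees at
most $\rho+2$, so $K$ is generated in degrees at most $\rho+1$. Hence if
$K_i\neq0$ with $i\geq\rho+1$, then $K$ is nonzero in each of the degrees
$\rho+1,\dots,i$. It follows that $K$ vanishes in degrees greater than
$\rho+\length(K)$. By Proposition 20.20 of \cite{DE}, we have
$\reg(M)=\max\{\reg(K),\rho\}$. Therefore
$$\reg(M)\leq\rho+\length(K),$$
and with (\ref{K}) this gives the first inequality.

The module $H$ lies in degrees $0,\dots,\reg(M)$, so it is killed by
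$\ell^{\reg(M)+1}$. Each quotient $(0:_M\ell^{i+1})/(0:_M\ell^i)$ embeds
in $K$. Thus $\length(H)\leq(\reg(M)+1)\length(K)$, and
\[
q(M)\leq(\reg(M)+1)(1+\length(K))\leq q(\overline M)^2.\qedhere
\]
\end{proof}

\begin{ther}\label{T:upper}
Let $X$ be a projected scroll of dimension $n$ and degree $d$ whose
singular locus has dimension $\sigma\geq0$. Then
$$\reg(X)\leq d^{\,(n+2)2^\sigma}+2.$$
\end{ther}
\begin{proof}
Let $R=S/I_X$, let $\widetilde R$ be the coordinate ring of the rational
normal scroll that projects onto $X$, and let $N=\widetilde R/R$. The ring
$\widetilde R$ is a finite $S$-module of regularity at most 1. It is
therefore generated by 1 and by
$$e=\dim_\KK(N_1)=d-1-\codim(X)\leq d-1$$
elements of degree 1, with relations in degree 2. Hence $M_0=N(1)$ is
linearly presented on $e$ generators. Its support is the cone over
$\Sing(X)$, so it has Krull dimension $\sigma+1$.

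Choose general linear forms $\ell_1,\dots,\ell_{\sigma+1}$, and put
$M_i=M_{i-1}/\ell_iM_{i-1}$. Each $M_i$ is linearly presented, each
$(0:_{M_{i-1}}\ell_i)$ has finite length, and $M_{\sigma+1}$ has finite
length. By Lemma \ref{T:finite}, $\reg(M_{\sigma+1})\leq e-1$, so as a
vector space $M_{\sigma+1}$ is a quotient of
$\widetilde R_1\oplus\dots\oplus\widetilde R_e$. For $1\leq i\leq e$,
$$\dim_\KK(\widetilde R_i)=\binom{i+n}{n}+(d-1)\binom{i+n-1}{n}
\leq d(i+1)^n\leq d^{n+1}.$$
Therefore
$$q(M_{\sigma+1})\leq e+ed^{n+1}\leq d^{n+2}.$$
By Lemma \ref{T:recursion},
$$\reg(N)=\reg(M_0)+1\leq q(M_1)\leq q(M_{\sigma+1})^{2^\sigma}
\leq d^{\,(n+2)2^\sigma}.$$
Finally, the exact sequence
$$0\to R\to\widetilde R\to N\to0$$
gives $\reg(R)\leq\reg(N)+1$, and $\reg(X)=\reg(R)+1$.
\end{proof}

\end{document}
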